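# Odd entries first: a short proof of Manon's theorem on coordinate rings of parabolic $SL_2$-bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manon proved that, on a generic pointed curve, the section rings of the stack of quasi-parabolic $SL_2$-bundles at even level at least 4 are generated in degree one, with relations of degree at most three. He also proved that the square of any line bundle has a Koszul section ring. Starting from the same toric degeneration, we deduce both statements from three short elementary lemmas. The Koszul property needs only one rule: split each coordinate as evenly as possible, and list the odd parts first. The proof gives the Koszul property at even level with up to four odd weights, which is sharp.

## 1. Introduction

Let $(C,\vec p)$ be a smooth complex projective curve of genus $g$ with $n$ marked points, where $2g-2+n>0$. Weights $\vec r\in\mathbb Z_{\ge0}^n$ and a level $\ell\in\mathbb Z_{\ge0}$ determine a line bundle $\mathcal L(\vec r,\ell)$ on the stack of quasi-parabolic $SL_2(\mathbb C)$-bundles. Its section ring is
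$$R_{C,\vec p}(\vec r,\ell)=\bigoplus_{N\ge0}H^0\big(\mathcal M_{C,\vec p}(SL_2),\,\mathcal L(\vec r,\ell)^{\otimes N}\big).$$

**Theorem 1.** *Let $\sum r_i$ be even, let $(C,\vec p)$ be generic, and put $R=R_{C,\vec p}(\vec r,2L)$.*

*(a) If $L\ge2$, then $R$ is generated in degree $1$, and its ideal of relations is generated in degrees at most $3$.*

*(b) If at most four of the $r_i$ are odd, then $R$ is Koszul. In particular, $R_{C,\vec p}(2\vec s,2L)$ is Koszul for every $\vec s$ and $L$.*

"Generic" has the same meaning as in Manon's proof [1], and is spelled out in [4, §1]. The conclusions hold at the generic point of $\mathcal M_{g,n}$, and outside a countable union of proper closed substacks.

The parity assumption is implicit in [1]. If $\sum r_i$ is odd, the odd graded pieces of $R$ vanish. Then $R$ is $R_{C,\vec p}(2\vec r,4L)$ with its degrees doubled, and (b) applies to that ring.

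### Previous results

Part (a), and part (b) for even weights, form the main theorem of Manon [1, Theorem 1.11]. Part (a) in genus zero is in [3], which builds on Howard, Millson, Snowden and Vakil [6]. Hering and Howard [5] proved (b) for even weights in genus zero at large level. For $n=0$, Abe [7] proved generation in degree one already at level one.

The proof in [1] is the only proof of the full theorem that I know. It quotes a toric degeneration from [2] and then studies the resulting polytopes. It develops a category of polytopes with term orders, flag orders and their initial complexes, and two product operations on term orders. It then analyses five building-block polytopes. One of these is four-dimensional and is cut into pieces indexed by interlacing diagrams. Another is handled in [3] by classifying its intersections with unit cubes and computing a Graver basis by machine.

### What is new

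We keep the degeneration and replace the analysis of the polytopes.

* For (b), we observe that after a translation the whole polytope is defined by inequalities $\pm x_i\le c$ and $\pm x_i\pm x_j\le 2c$ with $c\in\mathbb Z$. One explicit rounding rule then gives all standard monomials (Lemma 3). No fiber products or blockwise Gröbner bases are needed.
* For (a), only one tetrahedron needs a further argument. Moving the 1's out of one row of a $0/1$ matrix replaces the machine computation and explains the bound $3$ (Lemma 4).
* Part (b) allows up to four odd weights. Section 5 shows that this is sharp.

The polytope theorems [1, Theorems 1.9 and 1.10] are also reproved, as Theorem 2 below. No result of [1] or [3] is used.

Several ideas are borrowed. Balanced factorizations come from [3]. Lemma 5 is the usual gluing argument for trees [3, 11]. The rounding rule is a signed analogue of Sturmfels's sorting [9, Ch. 14], and it describes the "Union Jack" triangulation [10]. Up to scaling, the polytopes of Lemma 3 are the type $C$ alcoved polytopes, for which Lam and Postnikov [8] found quadratic Gröbner bases. All three lemmas are proved here from scratch.

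## 2. From the curve to a polytope

### The degeneration

Let $\Gamma$ be a connected trivalent graph with first Betti number $g$ and $n$ labelled legs. Let $S_N$ be the set of integer weightings of its edges and legs such that leg $i$ has weight $Nr_i$, and the three weights $a,b,c$ at each trivalent vertex satisfy
$$|a-b|\le c\le a+b,\qquad a+b+c\le 4NL,\qquad a+b+c\ \text{ is even}. \tag{1}$$
A loop counts twice at its vertex. Under addition, $S_\Gamma=\bigsqcup_{N\ge0}S_N$ is a graded semigroup.

By a *family* we mean a sheaf of graded algebras whose graded pieces are vector bundles of finite rank. We use the following published result.

**Degeneration theorem** ([2, Theorem 1.3, Propositions 1.6 and 3.3]; see also [4, §§1 and 3]). *There is a family over $\overline{\mathcal M}_{g,n}$ whose fiber at each smooth $(C,\vec p)$ is $R_{C,\vec p}(\vec r,2L)$. Let $R_\Gamma$ be its fiber at the stable curve with dual graph $\Gamma$. There is a family over $\mathbb A^1$ with fiber $\mathbb C[S_\Gamma]$ at $0$ and fiber $R_\Gamma$ elsewhere.*

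This is also the external input of [1]. It gives no degree bounds by itself, and it holds equally in the cases of Section 5 where the conclusions of Theorem 1 fail.

### Coordinates

We build $\Gamma$ from the blocks below. Each block has one, two or three free half-edges, whose weights are written $2x,2y,2z$. A *block graph* is obtained by joining all free half-edges in pairs, so that the blocks are arranged in a tree. The letters $r,s$ denote prescribed leg weights.

| Block | Weights | Inequalities from (1), for $N=1$ |
|---|---|---|
| end leg, $r$ even | $2x=r$ | $x=r/2$ |
| cherry (a vertex with two legs), $r+s$ even | $(2x,r,s)$ | $\lvert r-s\rvert/2\le x\le (r+s)/2\le 2L-x$ |
| loop | $(2x,u,u)$ | $0\le x\le u\le 2L-x$ |
| double edge | $(2x,u+v,u-v)$ and $(2y,u+v,u-v)$ | $\lvert v\rvert\le x\le u\le 2L-x$ and $\lvert v\rvert\le y\le u\le 2L-y$ |
| side leg, $r$ even | $(2x,2y,r)$ | $\lvert x-y\rvert\le r/2\le x+y\le 2L-r/2$ |
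| fork | $(2x,2y,2z)$ | $\lvert x-y\rvert\le z\le x+y\le 2L-z$ |

An edge joining two blocks separates $\Gamma$, and the leg weights on either side have even sum. Adding the parity conditions on one side shows that this edge has even weight. Hence the two weights on a double edge have equal parity, and all the coordinates $x,y,z,u,v$ are integers. Conversely, integer coordinates satisfy every parity condition.

Thus $S_N=NP\cap\mathbb Z^d$ for $N\ge1$, where $P\subset\mathbb R^d$ is the polytope defined by the inequalities of all the blocks. For any rational polytope $P$, write $\mathbb C[P]$ for the graded semigroup algebra defined in this way. Write $I_P$ for the kernel of $\mathbb C[X_a:a\in P\cap\mathbb Z^d]\to\mathbb C[P]$.

**Theorem 2.** *Let $P$ be the polytope of a block graph.*

*(a) If $L\ge2$, then $\mathbb C[P]$ is generated in degree $1$, and $I_P$ is generated in degrees at most $3$.*

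*(b) If there are no forks, then $\mathbb C[P]$ is generated in degree $1$, and $I_P$ has a quadratic Gröbner basis with squarefree leading terms.*

The compatible tree-like graphs of [1] are block graphs. The evenly weighted caterpillar graphs of [1, §1.3] are block graphs without forks.

### Theorem 2 implies Theorem 1

Suppose that $2k$ of the weights are odd, and pair them into $k$ cherries. Together with the $n-2k$ even legs and $g$ handles, this gives $g+n-k\ge g+n/2>1$ items.

For (a), put the items at the ends of a trivalent tree (a single edge if there are two items). Use loops for the handles and forks for the inner vertices. For (b) we have $k\le2$, so we can put the items in a row with the cherries at the ends. Inside the row use side legs and double edges, and at any remaining end use an end leg or a loop. In both cases Theorem 2 applies to the resulting graph.

For a graded algebra $A$ with $A_0=\mathbb C$, put $t_{ij}(A)=\dim\operatorname{Tor}^A_i(\mathbb C,\mathbb C)_j$. We use these standard facts [12, Chs. 1, 2 and 4].

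* $A$ is generated in degree $1$ if and only if $t_{1j}=0$ for $j>1$.
* In that case, its relations are generated in degrees at most $3$ if and only if $t_{2j}=0$ for $j>3$. (Commutators are quadratic, so commutative and associative presentations give the same condition.)
* $A$ is Koszul if and only if $t_{ij}=0$ for $i\ne j$. A quadratic Gröbner basis implies this.

In a family, the degree $j$ part of the reduced bar complex is a finite complex of vector bundles, and its fiberwise homology has dimensions $t_{ij}$. So each $t_{ij}$ is upper semicontinuous. The two families above therefore give
$$t_{ij}(R)\le t_{ij}(R_\Gamma)\le t_{ij}(\mathbb C[P])$$
for $(C,\vec p)$ in an open set $U_{ij}$. This set is dense because $\overline{\mathcal M}_{g,n}$ is irreducible. Theorem 1 follows on $\bigcap U_{ij}$. ∎

## 3. Odd entries first: proof of Theorem 2(b)

A *factorization* of $w\in NP\cap\mathbb Z^d$ is an $N\times d$ matrix whose rows lie in $P\cap\mathbb Z^d$ and sum to $w$. Up to row order, it is a monomial of degree $N$ mapping to $w$. So $\mathbb C[P]$ is generated in degree $1$ exactly when factorizations always exist. The ideal $I_P$ is spanned by the differences of two factorizations with the same $N$ and $w$.

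An integer matrix is *balanced* if any two entries in the same column differ by at most $1$. A balanced column is determined, up to order, by its length and its sum. A matrix is *sorted* if it is balanced and, in each column, the odd entries come before the even ones. For each $N$ and $w$ there is exactly one sorted matrix with $N$ rows summing to $w$.

Call a polytope *even* if, after a lattice translation, it is defined by inequalities of the forms
$$\pm x_i\le c,\qquad \pm x_i\pm x_j\le 2c\qquad(c\in\mathbb Z). \tag{2}$$

**Lemma 3.** *If $P$ is even, then $\mathbb C[P]$ is generated in degree $1$, and $I_P$ has a quadratic Gröbner basis with squarefree leading terms.*

*Proof.* Translate $P$ so that it is defined by (2).

*Step 1: the sorted matrix of $w\in NP\cap\mathbb Z^d$ is a factorization.* Fix a row index $t$. Let $\rho(m)$ be the $t$-th entry of the sorted column of length $N$ and sum $m$. For example, for $N=3$ and $m=0,\dots,6$ the sorted columns are
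$$\begin{matrix}0&1&1&1&1&1&2\\0&0&1&1&1&2&2\\0&0&0&1&2&2&2\end{matrix}$$
Passing from $m$ to $m+1$ raises one entry by $1$, so $\rho$ is nondecreasing. A constant column is sorted, and a sorted column stays sorted when it is negated or shifted by an even integer. Hence
$$\rho(Nc)=c,\qquad \rho(-m)=-\rho(m),\qquad \rho(m+2Nc)=\rho(m)+2c .$$
Let $\epsilon,\delta$ be signs. If $\epsilon w_i\le Nc$, then $\epsilon\rho(w_i)\le c$. If $\epsilon w_i+\delta w_j\le 2Nc$, then
$$\epsilon\rho(w_i)=\rho(\epsilon w_i)\le\rho(2Nc-\delta w_j)=2c-\delta\rho(w_j).$$
So row $t$ lies in $P$. This proves generation in degree $1$.

*Step 2: sorting can be done two rows at a time.* Let $O(a)$ be the set of positions at which the row $a$ is odd. Call rows $a,b$ *sortable* if $|a_i-b_i|\le1$ for all $i$, and one of $O(a),O(b)$ contains the other. If all pairs of rows of a matrix are sortable, then listing the rows by decreasing $|O(a)|$ gives the sorted matrix.

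Put $\omega(a)=\big(\sum a_i^2,\,-|O(a)|^2\big)\in\mathbb Z^2$, and order $\mathbb Z^2$ lexicographically. Let $a,b\in P\cap\mathbb Z^d$ be unsortable, and let $a',b'$ be the rows of the sorted factorization of $a+b$. We claim that
$$\omega(a')+\omega(b')<\omega(a)+\omega(b).$$
If some $|a_i-b_i|\ge2$, then balancing strictly lowers the sum of squares. Otherwise the two entries in each column are only permuted, so the sum of squares is unchanged. In that case the incomparable sets $O(a),O(b)$ are replaced by their union and intersection. This keeps the sum of their sizes and strictly increases the sum of the squares of their sizes, which proves the claim.

Order monomials by degree, then by total $\omega$, then lexicographically. This is a term order. The binomials
$$X_aX_b-X_{a'}X_{b'}\qquad(a,b\text{ unsortable}) \tag{3}$$
lie in $I_P$ and have leading terms $X_aX_b$, with $a\neq b$. A monomial divisible by none of these leading terms is sorted, and distinct sorted monomials map to distinct basis elements of $\mathbb C[P]$. So the binomials (3) form a Gröbner basis. ∎

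*Proof of Theorem 2(b).* Without forks, the blocks form a row. Subtract from each coordinate half the total weight of the side legs to its left. The one-variable inequalities keep integer constants.

In a loop or a double edge, all coordinates are shifted equally. So the constants $0$ and $2L$ of the two-variable inequalities stay even. At a side leg of weight $r$, all four constants are congruent to $r/2$ modulo $2$. The shifts of $x$ and $y$ differ by $r/2$, so these constants become even.

Thus $P$ is even, and Lemma 3 applies. ∎

This completes the proof of the Koszul property.

## 4. Forks: proof of Theorem 2(a)

A *move* changes at most three rows of a balanced factorization and yields another balanced factorization of the same point. It necessarily permutes the entries of each column within those rows. Exchanging two rows is a move.

Call $P$ *good* if every $w\in NP\cap\mathbb Z^d$, for every $N\geq 1$, has a balanced factorization, and any two such factorizations are connected by moves.

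Even polytopes are good. Indeed, the binomials (3) reduce any balanced factorization to the sorted one, and each step only permutes entries within columns. The polytope of each block other than the fork is even (for a side leg, shift $y$ by $r/2$). So only the fork remains.

**Lemma 4.** *For $L\ge2$, the tetrahedron $T=\{|x-y|\le z\le x+y\le 2L-z\}$ is good.*

*Proof.* Let $w\in NT\cap\mathbb Z^3$. Choose a unit lattice cube $Q$ that contains $w/N$ and whose interior meets $T$. The balanced factorizations of $w$ are exactly the factorizations whose rows are vertices of $Q$.

The four vertices of $Q$ with even coordinate sum span a tetrahedron $D$. The facet planes of $D$ cut $Q$ into $D$ and four corner simplices, one at each remaining vertex.

Each facet plane of $T$ has the form $\pm x\pm y\pm z=2c$. If it meets the interior of $Q$, it passes through the three neighbours of a vertex of $Q$. These have even coordinate sum, so it is a facet plane of $D$. Therefore $Q\cap T$ is either a single corner, or $Q$ with some corners cut off.

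A corner is a unimodular simplex. So in the first case $w$ has exactly one balanced factorization, up to row order.

In the second case some corner survives. Otherwise $T=D\subset Q$, whereas $T$ contains $(0,0,0)$ and $(L,L,0)$. Translate and reflect the coordinates so that $Q=[0,1]^3$ and a surviving corner is at $111$. Now *every $0/1$ row lies in $T$, except possibly those with exactly one $1$.* Permute the coordinates so that $w=(\alpha,\beta,\gamma)$ with $\alpha,\beta\le\gamma$.

Call a $0/1$ matrix with $N$ rows and sum $w$ *reduced* if every nonzero row ends in $1$, and the rows $001$ and $111$ do not both occur. One exists: among the $\gamma$ rows ending in $1$, put the 1's of the first column at the top and those of the second column at the bottom. It is unique up to row order, because
$$\#(111)-\#(001)=\alpha+\beta-\gamma .$$
It contains $001$ only if $\gamma>\alpha+\beta$. In that case $w/N$ lies in the corner at $001$ and outside $D$, so this corner has survived. Hence the reduced matrix is a factorization.

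Now take any balanced factorization, and suppose that some nonzero row ends in $0$. This row has at most two 1's. Move each of them, within its column, to a row that has $0$ in that column and ends in $1$. Such rows exist because $\alpha,\beta\le\gamma$. At most three rows change, and each of them now has either no 1's or at least two. So this is a move.

Repeat until every nonzero row ends in $1$. Then apply the move $\{001,111\}\to\{101,011\}$ as often as possible. The result is the reduced matrix. ∎

**Lemma 5.** *If $P'$ and $P''$ are good, then so is the polytope*
$$P=\{(p,x,q):(p,x)\in P',\ (x,q)\in P''\}$$
*obtained by identifying a single coordinate $x$.*

*Proof.* Given a lattice point of $NP$, take balanced factorizations of its two projections. Their $x$-columns agree up to order. After reordering rows, they combine to a balanced factorization of the point.

Let $M$ and $M^*$ be two balanced factorizations of this point. A move on the $P'$-part of $M$ permutes the $x$-column within at most three rows. Apply the same permutation to the $q$-columns. This gives a move of $M$ that only reorders the rows of its $P''$-part.

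In this way we make the $P'$-parts of $M$ and $M^*$ equal. Symmetrically, we then make the $P''$-parts equal, while only reordering the rows of the $P'$-part.

The $P'$-parts now differ by a row permutation that preserves the $x$-column. It is a product of transpositions of rows with equal $x$-entries. Each such transposition, applied to the $p$-columns alone, is a move. ∎

*Proof of Theorem 2(a).* The blocks are good and are arranged in a tree. Adding them one at a time, Lemma 5 shows that $P$ is good. In particular, $\mathbb C[P]$ is generated in degree $1$.

If a factorization is not balanced, choose two rows that differ by at least $2$ in some column. Replace them by a balanced factorization of their sum. This lowers the sum of the squares of all entries, so repeating it leads to a balanced factorization.

Any two balanced factorizations of a point are connected by moves. Hence any two factorizations of it are connected by steps that change at most three rows. So $I_P$ is generated in degrees at most $3$. ∎

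## 5. Sharpness

The classical example of six points on the line shows that the bounds in Theorem 1 cannot be improved. Take $g=0$ and $\vec r=(1,1,1,1,1,1)$, and join three cherries to one fork. For $L\ge1$ we get $P=T\cap[0,1]^3$, and $\dim R_N$ is the number of lattice points of $NP$.

* For $L=1$, we have $\dim R_1=4$ and $\dim R_2=11>\dim\operatorname{Sym}^2R_1=10$. So $R$ is not generated in degree $1$.
* For $L\ge2$, the dimensions of $R_1,R_2,R_3$ are $5,15,34$. Those of a polynomial ring in five variables are $5,15,35$. So $R$ has no quadratic relation and one cubic relation, the Segre cubic. It is therefore not Koszul.

Thus (a) needs both $L\ge2$ and the degree $3$, and (b) fails with six odd weights.
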